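\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\PP{{\mathbf P}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}
\def\de{\partial}
\def\ta{\widetilde{\alpha}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ch}{Char}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Supp}{Supp}
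\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Minimal exponents and equisingularity]{Minimal exponents and equisingularity for local complete intersections with arbitrary singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the loci where the minimal exponent of a Du Bois local complete intersection drops are visible in its topology: their conormal varieties lie in the micro-support of the constant sheaf. The singular locus may have any dimension.

It follows that the minimal exponent is constant along the strata of every Whitney stratification, that it is unchanged by transversal sections, and that it cannot jump in a flat family without vanishing cycles. In a projective family with one Du Bois member, it is constant as soon as the Euler characteristics of the general linear sections are. We give examples showing that the Du Bois hypothesis cannot be dropped, and that the corresponding statement for the whole spectrum fails even for rational singularities.
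\end{abstract}

\maketitle

\section{Introduction}

A basic theorem on isolated hypersurface singularities, due to Varchenko \cite{Var} (see also Steenbrink \cite{Ste}), says that the spectrum does not change in a family with constant Milnor number. In particular, a topological hypothesis forces the smallest spectral number to be constant. Saito's \emph{minimal exponent} \cite{Sai94} extends this number to arbitrary hypersurface singularities, and it behaves in the same way. Indeed, a Whitney stratification of a hypersurface satisfies Thom's condition \cite{BMM,Par}, and so it controls the vanishing cycles and the $V$-filtration of the defining equation; see \cite{DMST}.

Chen, Dirks, Musta\c{t}\u{a} and Olano \cite{CDMO} defined the minimal exponent $\ta_x(Z)$ of a local complete intersection (LCI) $Z$ of codimension $r$ in a smooth variety $X$. The number $\min\{\ta_x(Z),r\}$ is the log canonical threshold. Moreover, $Z$ is $k$-Du Bois at $x$ exactly when $\ta_x(Z)\geq r+k$, and $k$-rational exactly when $\ta_x(Z)>r+k$ \cite{MP22,CDMO,CDM}. The difference
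\[ e_x(Z)=\ta_x(Z)-r \]
is independent of the embedding. The known results on its variation include semicontinuity \cite{CDMO} and inversion of adjunction \cite{Chen}. These bound the exponent of nearby fibers, or of the total space, from below in terms of a special fiber. Varchenko's theorem is a bound in the opposite direction.

Dirks \cite{Dir} took up this direction using the Verdier specialization $\Sp(\cB_f)$ and its Fourier transform, the microlocalization. He proved that $\ta_x(Z)$ is constructible for stratifications which come from a stratification of the normal bundle adapted to $\Sp(\cB_f)$ \cite[Thm.~1.7]{Dir}. Under a similar hypothesis on $\Sp(\cB_f)$, he treated Whitney equisingular families of isolated complete intersection singularities (ICIS) \cite[Thm.~1.3]{Dir}. He asked whether this hypothesis is automatic, and whether a constant Milnor number already gives a constant spectrum, or at least a constant minimal exponent \cite[Rmk.~1.5]{Dir}.

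The difficulty is that, for $r\geq 2$, the topology of $Z$ does not control the specialization. For example, its monodromy can change in a family of rational ICIS with constant Milnor number (Example \ref{eg-spectrum}). Our main theorem says that the part of the specialization which computes the minimal exponent is nevertheless controlled by the constant sheaf, for arbitrary Du Bois LCI singularities. We write $\MS(\Q_Z)\subseteq T^*X$ for the micro-support of the constant sheaf of $Z$, and
\[ Z_{<c}=\{x\in Z\mid \ta_x(Z)<c\}. \]
This is a closed subset of $Z$. For $c=r$ it is the locus where $Z$ is not Du Bois.

\begin{thm}\label{thm-main}
Let $Z\subseteq X$ be a local complete intersection of pure codimension $r$, and let $r\leq c\leq\infty$. If $W$ is an irreducible component of $Z_{<c}$, then the conormal variety $T^*_WX$ is contained in $\MS(\Q_Z)$.
\end{thm}

Our first application removes the hypothesis on the specialization from the constructibility theorem for the minimal exponent. Recall that $-\ta_x(Z)$ is the largest root of $b_{Z,x}(s)/(s+r)$, where $b_{Z,x}$ is the local Bernstein-Sato polynomial \cite[Thm.~1.6]{Dir}.

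\begin{thm}\label{thm-Whitney}
Let $Z\subseteq X$ be a local complete intersection, and let $S$ be a connected stratum of any Whitney stratification of $Z$. If $Z$ is Du Bois at one point of $S$, then $x\mapsto\ta_x(Z)$ is constant on $S$. If its value $\alpha$ is finite and not an integer, then the multiplicity of $-\alpha$ as a root of $b_{Z,x}(s)$ is also constant on $S$.
\end{thm}

Next we consider a flat morphism $\pi\colon\cZ\to T$ to a smooth connected curve. We say that $\pi$ has \emph{no vanishing cycles} if its Milnor fiber at every point of $\cZ$ has the rational cohomology of a point. This holds, for instance, if $\pi$ is topologically trivial near each point of $\cZ$.

\begin{thm}\label{thm-family}
Let $\pi\colon\cZ\to T$ be a flat family of local complete intersections with no vanishing cycles. For $0\leq c\leq\infty$, every irreducible component of the closed set
\[ \{x\in\cZ\mid e_x(\cZ_{\pi(x)})<c\} \]
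dominates $T$. In particular, if the general fibers are $k$-Du Bois, or $k$-rational, then so are all fibers.
\end{thm}

This gives a criterion for equality in the restriction theorem of \cite{CDMO}.

\begin{cor}\label{cor-restriction}
Let $Z\subseteq X$ be a local complete intersection which is Du Bois at $x$. Let $H\subseteq X$ be a smooth subvariety through $x$ which is non-characteristic for $\Q_Z$ at $x$, for example one which is transverse to the stratum through $x$ of a Whitney stratification. Then $e_x(Z\cap H)=e_x(Z)$.
\end{cor}

It also gives numerical criteria for constancy. In the first one below, no assumption is made on the singular loci. We put $e(Z)=\min_{x\in Z}e_x(Z)$.

\begin{cor}\label{cor-numerical}
Let $T$ be a connected variety and $\cZ\to T$ a flat family of local complete intersections of pure dimension $d\geq 1$.
\begin{enumerate}
\item Suppose that $\cZ\subseteq\PP^N\times T$ is closed and that, for each $j\geq0$, the topological Euler characteristic of a general linear section of $\cZ_t$ of codimension $j$ is independent of $t$. If one fiber is Du Bois, then $e(\cZ_t)$ is independent of $t$.
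\item Suppose that $\sigma$ is a section such that the germs $(\cZ_t,\sigma(t))$ are ICIS with the same Milnor number. If one of them is Du Bois, then $e_{\sigma(t)}(\cZ_t)$ is independent of $t$.
\end{enumerate}
\end{cor}

\begin{rmk}
The Du Bois hypothesis cannot be dropped. Example \ref{eg-curve} is a Whitney equisingular family of complete intersection curves in which the log canonical threshold jumps. Together with Example \ref{eg-spectrum} and Corollary \ref{cor-numerical}(2), this answers Dirks's question on families with constant Milnor number. The spectrum need not be constant. The minimal exponent need not be constant in general, but it is constant when one member is Du Bois.
\end{rmk}

Here is the idea of the proof of Theorem \ref{thm-main}. When the generic value of the minimal exponent on $W$ is an integer or is less than $r$, it is detected by the Hodge filtration on local cohomology. The theorem then follows quickly from Saito's result that the associated graded of a Hodge filtration is Cohen-Macaulay. The main case is that of a non-integer value greater than $r$. Such a value is defined by the non-unipotent part of the specialization, while $\Q_Z$ lies in the unipotent part, and there are no non-zero morphisms between the two. We connect them by a single element $m\in\cB_f$. Its class in $\Gr_V^r\cB_f$ lies in the $\cD$-module of $\Q_Z$. Applying the Euler operator $\theta$ removes this class and leaves one which computes the minimal exponent. If a differential operator kills the class of $m$, then its symbol kills the class of $\theta m$ modulo the image of the nilpotent monodromy operator. This gives the inclusion of characteristic varieties.

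The easier half of the argument does not need the LCI hypothesis, and we record what it gives in general.

\begin{thm}\label{thm-CM}
Let $Z\subseteq X$ be a reduced Cohen-Macaulay subvariety of pure codimension $r$. If $W$ is an irreducible component of the locus where $Z$ is not Du Bois, or of the locus where it does not have rational singularities, then $T^*_WX\subseteq\MS(\Q_Z)$. Hence both loci are unions of strata of any Whitney stratification.
\end{thm}

\noindent{\bf Outline of Paper.} Section \ref{sect-background} collects the results on mixed Hodge modules, specialization and minimal exponents that we use. In Section \ref{sect-main} we study the lowest Hodge piece of the specialization and prove Theorem \ref{thm-main}. Section \ref{sect-Whitney} contains the proofs of Theorems \ref{thm-Whitney} and \ref{thm-CM}, and Section \ref{sect-families} those of Theorem \ref{thm-family} and its corollaries. The two examples are in Section \ref{sect-examples}.

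\section{Background}\label{sect-background}

\subsection{Notation}
All schemes are of finite type over $\C$, and $X$ is a smooth irreducible variety of dimension $n$. Local complete intersections may be non-reduced; a Du Bois scheme is reduced by definition. For an irreducible closed subset $W\subseteq X$, the conormal variety $T^*_WX$ is the closure of the conormal bundle of the smooth locus of $W$. Strata are connected, and the closure of a stratum is a union of strata.

We use left $\cD$-modules, following \cite{HTT}. The characteristic variety $\Ch(\cM)$ of a holonomic module is a finite union of conormal varieties. For a complex with regular holonomic cohomology, the union of the characteristic varieties of the cohomology modules is the micro-support of the corresponding constructible complex, and it is invariant under duality \cite[Ch.~8 and 11]{KS}. In particular, for a closed subscheme $Z\subseteq X$,
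\begin{equation}\label{eq-SS}
\MS(\Q_Z)=\bigcup_q\Ch\big(\cH^q_Z(\cO_X)\big).
\end{equation}

\subsection{Mixed Hodge Modules}
We need three properties of the filtered $\cD$-module $(\cM,F)$ underlying a mixed Hodge module $M$ on a smooth variety \cite{Sai88,Sai90}.
\begin{enumerate}
\item[(H1)] Morphisms of mixed Hodge modules are strict for $F$.
\item[(H2)] The module $\Gr^F\cM$ is Cohen-Macaulay over $\Gr^F\cD$. This is \cite[Lem.~5.1.13]{Sai88} in the pure case, and the mixed case follows from the weight filtration and (H1).
\item[(H3)] If $t$ is a smooth function and $V$ is the $V$-filtration along $t=0$, then the map $t\colon F_pV^\chi\cM\to F_pV^{\chi+1}\cM$ is bijective for all $p$ and all $\chi>0$.
\end{enumerate}
The following consequences are formal.

\begin{lem}\label{lem-symbol}
Let $X$ be affine and $\ell\geq0$. Let $(\cC,F)$ be a filtered direct summand of the filtered $\cD$-module underlying a mixed Hodge module on $X\times\A^\ell$. Let $v\in\Gr^F_p\cC$ be a global section whose annihilator in $\cO_X(X)$ defines an irreducible subset $W\subseteq X$. If a regular function $\sigma$ on $T^*X$ satisfies $\sigma v=0$ in $\Gr^F\cC$, then $\sigma$ vanishes on $T^*_WX$.
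\end{lem}

\begin{proof}
Let $\Lambda\subseteq T^*(X\times\A^\ell)$ be the support of the submodule of $\Gr^F\cC$ generated by $v$. By (H2), the module $\Gr^F\cC$ has no embedded primes. Hence $\Lambda$ is a union of irreducible components of $\Ch(\cC)$. The closure of the image of $\Lambda$ in $X$ is $W$. So one of these components is the conormal variety of a subvariety $Y\subseteq W\times\A^\ell$ which dominates $W$.

Let $(w,z)$ be a general point of $Y$, and let $\xi$ be conormal to $W$ at $w$. Then $(\xi,0)$ is conormal to $Y$ at $(w,z)$. As $\sigma$ vanishes on $\Lambda$, we get $\sigma(w,\xi)=0$. The points $(w,\xi)$ obtained in this way are dense in $T^*_WX$.
\end{proof}

\begin{lem}\label{lem-associated}
Let $\cN\subseteq\cM$ underlie an inclusion of mixed Hodge modules on $X$, and let $\cG$ be a coherent $\cO_X$-submodule of $\cM/F_p\cN$ for some $p$. If $W$ is an irreducible component of $\Supp\cG$, then $T^*_WX\subseteq\Ch(\cM)$.
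\end{lem}

\begin{proof}
We may take $X$ affine. The prime ideal of $W$ is associated to $\cM/F_p\cN$, hence to $\cN/F_p\cN$ or to $\cM/\cN$. Therefore it is the annihilator of a section $v$ of some $\Gr^F_q\cC$, where $\cC=\cN$ or $\cC=\cM/\cN$. By Lemma \ref{lem-symbol} with $\ell=0$, every function which annihilates $\Gr^F\cC$ vanishes on $T^*_WX$. Thus $T^*_WX\subseteq\Ch(\cC)\subseteq\Ch(\cM)$.
\end{proof}

The next lemma holds for all perverse sheaves \cite{Mas}. We include the short proof for Hodge modules.

\begin{lem}\label{lem-phi}
Let $M$ be a mixed Hodge module on $X$ and $t$ a smooth function with $\phi_tM=0$. Then no irreducible component of $\Ch(\cM)$ lies over $\{t=0\}$.
\end{lem}

\begin{proof}
The hypothesis says that $\Gr_V^\chi\cM=0$ for $0\leq\chi<1$. The same then holds for all $\chi<1$, so $\cM=V^1\cM$. Suppose that $u\in F_p\cM$ and $tu\in F_{p-1}\cM$. By (H3), we have $tu\in F_{p-1}V^2\cM=tF_{p-1}\cM$, and $t$ is injective on $\cM$. Hence $u\in F_{p-1}\cM$. So $t$ is a non-zero divisor on $\Gr^F\cM$, which proves the claim.
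\end{proof}

\subsection{Specialization}\label{subsect-Sp}
Let $Z\subseteq X$ be defined by a regular sequence $f_1,\dots,f_r$. The direct image of $\cO_X$ under the graph embedding in $X\times\A^r$ is
\[ \cB_f=\bigoplus_{\beta\in\N^r}\cO_X\de_t^\beta\delta_f,\qquad\text{with}\qquad F_p\cB_f=\bigoplus_{|\beta|\leq p}\cO_X\de_t^\beta\delta_f. \]
This is the Hodge filtration up to a shift, and we keep this indexing on all subquotients. The action of $\cD_X$ commutes with the $t_i$ and the $\de_{t_i}$, and an operator of order at most $d$ maps $F_p$ to $F_{p+d}$.

The $V$-filtration on $\cB_f$ is decreasing and discretely indexed by $\Q$; see \cite{BMS}. Each $V^\chi$ is a $\cD_X$-submodule, $t_iV^\chi\subseteq V^{\chi+1}$ and $\de_{t_i}V^\chi\subseteq V^{\chi-1}$. If $\theta=\sum_it_i\de_{t_i}$, then
\[ N=\theta-\chi+r \]
is nilpotent on $\Gr_V^\chi\cB_f$. In particular, $\theta$ is invertible on $\Gr_V^\chi\cB_f$ for $\chi\neq r$.

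The specialization $\Sp(\cB_f)=\bigoplus_\chi\Gr_V^\chi\cB_f$, with the induced filtration $F$, underlies a monodromic mixed Hodge module on $X\times\A^r$. We use the following facts, for which see \cite[2.30]{Sai90}, \cite{CD} and the summary in \cite[Sect.~2]{Dir}.

First, the specialization is defined as a module of nearby cycles, and $N$ is, up to a constant, the logarithm of the unipotent part of the monodromy. So $N$ underlies a morphism of mixed Hodge modules $\Sp(\cB_f)\to\Sp(\cB_f)(-1)$, and (H1) gives
\begin{equation}\label{eq-strict}
F_{p+j}\Sp(\cB_f)\cap N^j\Sp(\cB_f)=N^jF_p\Sp(\cB_f).
\end{equation}

Second, let $\cM=\bigoplus_\chi\cM^\chi$ underlie any monodromic mixed Hodge module on $X\times\A^r$, where $\theta-\chi+r$ is nilpotent on $\cM^\chi$. Then $F_p\cM=\bigoplus_\chi F_p\cM^\chi$. For $\chi>r$, the Koszul sequence
\begin{equation}\label{eq-Koszul}
\bigoplus_{i<i'}F_p\cM^{\chi-2}\longrightarrow\bigoplus_{i=1}^rF_p\cM^{\chi-1}\xrightarrow{(t_1,\dots,t_r)}F_p\cM^\chi\longrightarrow0
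\end{equation}
is exact \cite[Thm.~1.1]{CD}.

Third, by \cite[Thm.~1.2]{CD}, the $\cD_X$-module
\[ \cK=\bigcap_{i=1}^r\ker\big(\de_{t_i}\colon\Gr_V^r\cB_f\to\Gr_V^{r-1}\cB_f\big) \]
underlies the mixed Hodge module $\Q^H_Z[n-r]$. Hence
\begin{equation}\label{eq-K}
\Ch(\cK)=\MS(\Q_Z).
\end{equation}

\subsection{Properties of the minimal exponent}
Let $Z\subseteq X$ be an LCI of pure codimension $r$, and put $\ta(Z)=\min_x\ta_x(Z)$. This is infinite exactly when $Z$ is smooth. We use the following results.
\begin{enumerate}
\item[(E1)] (\cite[Sect.~1]{CDMO}) Suppose that $Z$ is defined by $f_1,\dots,f_r$. For an integer $k\geq0$ and a rational $\lambda\in(0,1]$,
\[ \ta(Z)\geq r-1+k+\lambda\iff F_k\cB_f\subseteq V^{r-1+\lambda}\cB_f. \]
\item[(E2)] (\cite[Thm.~1.1]{CDMO}) In the same situation, $\ta(Z)=\ta(g|_U)$, where $g=\sum_iy_if_i$ and $U=X\times(\A^r\setminus\{0\})$.
\item[(E3)] (\cite[Thm.~1.2]{CDMO}) Let $\pi\colon X\to T$ be smooth, and suppose that each fiber $Z_t$ has pure codimension $r$ in $X_t$. The function $x\mapsto e_x(Z_{\pi(x)})$ is lower semicontinuous and takes finitely many values. It satisfies $e_x(Z_{\pi(x)})\leq e_x(Z)$, with equality over a dense open subset of $T$.
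\item[(E4)] (\cite[Thm.~1.3]{CDMO}, \cite[Thm.~1.4]{CDM}) Let $E_k\subseteq\cH^r_Z(\cO_X)$ be the coherent subsheaf of sections killed by the $(k+1)$-st power of the ideal of $Z$. It contains the Hodge piece $F_k\cH^r_Z(\cO_X)$, and
\begin{align*}
\ta(Z)\geq r&\iff E_0=F_0\cH^r_Z(\cO_X),\\
\ta(Z)>r+k&\iff E_k=F_kW_{n+r}\cH^r_Z(\cO_X).
\end{align*}
We use the second equivalence only when $Z$ is reduced.
\item[(E5)] (\cite[Sect.~6]{MP20}) Let $g$ and $g'$ be non-zero functions on a smooth variety of dimension $\nu$, both singular and vanishing at $y$. If $g-g'$ vanishes to order at least $m\geq2$ at $y$, then $|\ta_y(g)-\ta_y(g')|\leq\nu/m$.
\end{enumerate}

\section{The Lowest Hodge Piece of the Specialization}\label{sect-main}

Let $X$ be affine, and let $Z$ be defined by a regular sequence $f_1,\dots,f_r$. We fix a rational number
\begin{equation}\label{eq-setup}
\alpha=r-1+k+\lambda,\qquad k\in\Z_{\geq1},\quad 0<\lambda<1,\qquad\text{such that}\quad\ta(Z)\geq\alpha.
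\end{equation}
The condition $k\geq1$ is where the Du Bois hypothesis enters. By (E1), we have
\begin{equation}\label{eq-containments}
F_{k-1}\cB_f\subseteq V^r\cB_f\qquad\text{and}\qquad F_k\cB_f\subseteq V^{r-1+\lambda}\cB_f.
\end{equation}

Consider the filtered direct summand
\[ \cM=\bigoplus_{\chi\in\lambda+\Z}\cM^\chi,\qquad\cM^\chi=\Gr_V^\chi\cB_f, \]
of $\Sp(\cB_f)$, and the coherent $\cO_X$-modules
\[ \cG_j=N^jF_k\cM^{r-1+\lambda},\qquad j\geq0. \]
The module $\cG_j$ is generated by the elements $N^j[\de_t^\beta\delta_f]$ with $|\beta|=k$. By (E1),
\begin{equation}\label{eq-G0}
\Supp\cG_0=\{x\in Z\mid\ta_x(Z)=\alpha\}.
\end{equation}
Only $\cG_0$ is needed for Theorem \ref{thm-main}. The other $\cG_j$ are used for multiplicities of Bernstein-Sato roots; their supports are analogous to the centers of minimal exponent of Schnell and Yang \cite{SY}.

The use of the Koszul sequence in the next lemma follows \cite[Lem.~2.6]{Dir}.

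\begin{lem}\label{lem-lowest}
Give $N^j\cM\subseteq\cM$ the induced filtration. For every $j\geq0$:
\begin{enumerate}
\item $F_{k+j-1}(N^j\cM)=0$;
\item the map $\cG_j^{\oplus r}\to\cM^{r+\lambda}$ sending $(u_1,\dots,u_r)$ to $\sum_it_iu_i$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
The first containment in \eqref{eq-containments} gives $F_{k-1}\cM^\chi=0$ for $\chi<r$. As $r\notin\lambda+\Z$, the surjectivity in \eqref{eq-Koszul} extends this to all $\chi\in\lambda+\Z$. So $F_{k-1}\cM=0$, and (1) follows from \eqref{eq-strict}.

For (2), apply \eqref{eq-Koszul} to the monodromic mixed Hodge module $N^j\Sp(\cB_f)$, with $p=k+j$ and $\chi=r+\lambda$. By \eqref{eq-strict}, the middle term is $\cG_j^{\oplus r}$, and the first term is a sum of copies of $N^jF_k\cM^{r-2+\lambda}$. The latter is zero by the second containment in \eqref{eq-containments}.
\end{proof}

Now let $m\in F_{k-1}\cB_f$. By \eqref{eq-containments}, we have $m\in V^r\cB_f$ and $\de_{t_i}m\in V^{r-1+\lambda}\cB_f$ for all $i$. Thus $m$ determines two classes,
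\[ [m]\in\cK\subseteq\Gr_V^r\cB_f\qquad\text{and}\qquad[\theta m]=\sum_{i=1}^rt_i[\de_{t_i}m]\in F_k\cM^{r+\lambda}. \]
An operator of order $d$ sends the second class into $F_{k+d}\cM$. The key point is that we gain one step, modulo $N$, if the operator kills the first class.

\begin{lem}\label{lem-key}
Let $m\in F_{k-1}\cB_f$, and let $P\in\cD_X$ be an operator of order at most $d$ with $P[m]=0$ in $\cK$. Then there is an element $u\in F_{k+d-1}\cM^{r+\lambda}$ such that
\[ P[\theta m]=\lambda u+Nu. \]
\end{lem}

\begin{proof}
By assumption $Pm\in V^{>r}\cB_f$. Since $P$ commutes with $\theta$, we also have
\[ \theta Pm=P\theta m\in V^{r+\lambda}\cB_f. \]
Suppose that $Pm\in V^\chi\cB_f$ with $r<\chi<r+\lambda$. Then its class in $\Gr_V^\chi\cB_f$ is killed by $\theta$, which is invertible there. So $Pm\in V^{>\chi}\cB_f$. As the filtration is discrete, we conclude that $Pm\in V^{r+\lambda}\cB_f$.

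Let $u$ be the class of $Pm$ in $\cM^{r+\lambda}$. It lies in $F_{k+d-1}$ because $m\in F_{k-1}\cB_f$. Finally $P[\theta m]=\theta u$, and $\theta=\lambda+N$ on $\cM^{r+\lambda}$.
\end{proof}

\begin{prop}\label{prop-main}
In the situation \eqref{eq-setup}, if $W$ is an irreducible component of $\Supp\cG_j$ for some $j\geq0$, then $T^*_WX\subseteq\MS(\Q_Z)$.
\end{prop}

\begin{proof}
We may replace $X$ by an affine open subset meeting $W$, so we assume that $\Supp\cG_j=W$. Some generator $N^j[\de_t^\beta\delta_f]$ of $\cG_j$, with $|\beta|=k$, has support $W$. As $k\geq1$, we can write $\de_t^\beta\delta_f=\de_{t_i}m$ for some $i$ and some $m\in F_{k-1}\cB_f$. By Lemma \ref{lem-lowest}(2), the annihilator in $\cO_X(X)$ of
\[ N^j[\theta m]=\sum_{l=1}^rt_l\,N^j[\de_{t_l}m]\in F_{k+j}(N^j\cM) \]
is the intersection of the annihilators of the elements $N^j[\de_{t_l}m]\in\cG_j$. Hence it defines $W$.

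Let $\cC=N^j\cM/N^{j+1}\cM$. With the induced filtration, this is a filtered direct summand of the module underlying a mixed Hodge module on $X\times\A^r$. Lemma \ref{lem-lowest}(1), applied to $j$ and to $j+1$, shows that
\[ F_{k+j}(N^j\cM)\longrightarrow\Gr^F_{k+j}\cC \]
is an isomorphism. So the image $v\in\Gr^F_{k+j}\cC$ of $N^j[\theta m]$ also has an annihilator in $\cO_X(X)$ which defines $W$.

Let $P\in\cD_X(X)$ be an operator of order $d$ with $P[m]=0$, and take $u$ as in Lemma \ref{lem-key}. Then
\[ PN^j[\theta m]=\lambda N^ju+N^{j+1}u,\qquad N^ju\in F_{k+j+d-1}(N^j\cM). \]
The image of this element in $\cC$ therefore lies in $F_{k+j+d-1}\cC$. In other words, the principal symbol of $P$ kills $v$ in $\Gr^F\cC$. By Lemma \ref{lem-symbol}, this symbol vanishes on $T^*_WX$.

The common zero locus of the principal symbols of all such $P$ is the characteristic variety of the cyclic module $\cD_X[m]\subseteq\cK$. Using \eqref{eq-K}, we get
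\[ T^*_WX\subseteq\Ch(\cD_X[m])\subseteq\Ch(\cK)=\MS(\Q_Z).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\alpha<c$ be the value of $\ta_x(Z)$ at a general point of $W$. Since $\MS(\Q_Z)$ is closed, we may replace $X$ by any open subset which meets $W$.

Suppose first that $\alpha<r$. Then $W\subseteq Z_{<r}\subseteq Z_{<c}$, so $W$ is a component of $Z_{<r}$. By (E4), this set is the support of $E_0/F_0\cH^r_Z(\cO_X)$. We conclude by Lemma \ref{lem-associated} and \eqref{eq-SS}.

Now suppose that $\alpha\geq r$. We remove $Z_{<\alpha}$ and the other components of $Z_{<c}$. Then $\ta(Z)=\alpha$, the scheme $Z$ is reduced, and $W$ is the set of points where $\ta_x(Z)=\alpha$. If $\alpha=r+k$ is an integer, then $W$ is the support of $E_k/F_kW_{n+r}\cH^r_Z(\cO_X)$ by (E4), and Lemma \ref{lem-associated} applies again.

If $\alpha$ is not an integer, we shrink $X$ so that \eqref{eq-setup} holds. Then $W=\Supp\cG_0$ by \eqref{eq-G0}, and we apply Proposition \ref{prop-main}.
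\end{proof}

\section{Results on Whitney Stratifications}\label{sect-Whitney}

We first relate the modules $\cG_j$ to the Bernstein-Sato polynomial.

\begin{lem}\label{lem-multiplicity}
In the situation \eqref{eq-setup}, a point $x\in Z$ lies in $\Supp\cG_j$ if and only if $(s+\alpha)^{j+1}$ divides $b_{Z,x}(s)$.
\end{lem}

\begin{proof}
As we may pass to arbitrarily small neighborhoods of $x$, it is enough to show that $\cG_j=0$ if and only if $-\alpha$ has multiplicity at most $j$ as a root of $b_Z(s)$. Let $g$ and $U$ be as in (E2). By \cite[Lem.~5.2]{Dir} and the formula following it, $b_Z(s)$ is the product of the reduced Bernstein-Sato polynomial $\widetilde b_{g|U}(s)$ and a polynomial with integer roots. Since $\alpha\notin\Z$, we may use $\widetilde b_{g|U}(s)$ instead.

Let $\widetilde\cB_g$ be Saito's partial microlocalization, with its $V$-filtration and its $G$-filtration \cite{Sai94}. Over $U$, the polynomial $\widetilde b_{g|U}$ generates the ideal of those $b$ with $b(s)\delta_g\in G^1$. There we have $\delta_g\in V^\alpha$, and $V^\gamma\subseteq G^1\subseteq V^{\alpha+1}$ for $\gamma\gg0$; see \cite[Sect.~2]{CDMO}. Since $s+\chi$ is nilpotent on $\Gr_V^\chi$, the multiplicity of $-\alpha$ is at most $j$ exactly when
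\[ w=(s+\alpha)^j[\delta_g]\in\Gr_V^\alpha\widetilde\cB_g|_U \]
is zero. This means that $y^\beta(s+\alpha)^j\delta_g\in V^{>\alpha}\widetilde\cB_g$ on all of $X\times\A^r$ whenever $|\beta|\gg0$.

We translate this with the comparison map $\varphi\colon\widetilde\cB_g\to\cB_f$ of \cite[Prop.~3.2 and Thm.~3.3]{CDMO}. On the graded piece of degree $\ell$, this map is bijective, identifies $V^\chi$ with $V^{\chi-\ell}$ and $s$ with $-\theta-r-\ell$, and sends $y^\beta\delta_g$ to $\de_t^\beta\delta_f$ for $|\beta|=\ell$. So $w=0$ if and only if, for $\ell\gg0$,
\begin{equation}\label{eq-vanishing}
N^j[\de_t^\beta\delta_f]=0\ \text{ in }\ \cM^{\alpha-\ell}\qquad\text{for all }|\beta|=\ell.
\end{equation}
An element of $\cM$ which is killed by every $\de_{t_i}$ is killed by $\theta$, and so is zero. Hence the conditions \eqref{eq-vanishing} for the various $\ell\geq k$ are equivalent. For $\ell=k$ the condition says that $\cG_j=0$.
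\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Whitney}]
The sheaf $\Q_Z$ is constant on each stratum. By \cite[Prop.~8.4.1]{KS}, its micro-support is contained in the union of the conormal bundles of the strata. So if $T^*_WX\subseteq\MS(\Q_Z)$, then $W$ is the closure of a stratum, and hence a union of strata. By Theorem \ref{thm-main}, the set $Z_{<c}$ is a union of strata for every $c\geq r$.

By hypothesis $S$ is not contained in $Z_{<r}$, so it is disjoint from $Z_{<r}$. For any $x\in S$, taking $c=\ta_x(Z)\geq r$ shows in the same way that $\ta_y(Z)\geq\ta_x(Z)$ for all $y\in S$. Thus the minimal exponent has a constant value $\alpha$ on $S$.

Suppose that $\alpha$ is finite and not an integer. On the open set $Z\setminus Z_{<\alpha}$, which is a union of strata, consider the locus where $(s+\alpha)^{j+1}$ divides $b_{Z,x}(s)$. By Lemma \ref{lem-multiplicity} and Proposition \ref{prop-main}, it is closed and the conormal varieties of its components lie in $\MS(\Q_Z)$. So it is a union of strata for every $j$, which proves the last assertion.
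\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-CM}]
Let $\cM=\cH^r_Z(\cO_X)$, and let $E_0=\mathcal{E}xt^r_{\cO_X}(\cO_Z,\cO_X)\subseteq\cM$. By \cite[Thm.~C]{MP22}, the support of $E_0/F_0\cM$ is the locus where $Z$ is not Du Bois.

The submodule $W_{n+r}\cM$ is the intersection cohomology module of $Z$. After tensoring with $\omega_X$, the inclusion $F_0W_{n+r}\cM\subseteq E_0$ becomes the inclusion $\rho_*\omega_{\widetilde Z}\subseteq\omega_Z$ for a resolution $\rho\colon\widetilde Z\to Z$; see \cite{KeS}. As $Z$ is Cohen-Macaulay, Kempf's criterion says that the support of the quotient is the locus where $Z$ does not have rational singularities.

In both cases Lemma \ref{lem-associated} and \eqref{eq-SS} give the first assertion. The second follows as in the previous proof.
\end{proof}

\section{Results on Families}\label{sect-families}

Theorem \ref{thm-main} concerns the total space of a family. To reach the fibers, we make a highly ramified base change. This does not change the Milnor fibers, and it brings the minimal exponent of the total space close to that of the special fiber.

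\begin{proof}[Proof of Theorem \ref{thm-family}]
Call the set in the statement $\Sigma$; it is closed by (E3). Suppose that one of its components lies in the fiber over a point $0\in T$. After shrinking $\cZ$ and $T$, we may assume the following. The set $\Sigma$ is non-empty and contained in $\cZ_0$. The curve $T$ has an \'etale coordinate $t$ which vanishes only at $0$. The scheme $\cZ$ is defined in an open subset $Y\subseteq\A^N\times T$ by a regular sequence of functions $f_1,\dots,f_r$ which are regular on $\A^N\times T$.

For $m\geq2$, let $T_m\to T$ be the smooth curve defined by $u^m=t$. Let $\cZ^{(m)}\subseteq Y^{(m)}$ be the base change. It has the same fibers as $\cZ$, so the inequality in (E3) gives
\begin{equation}\label{eq-vertical}
(\cZ^{(m)})_{<r+c}\subseteq\{u=0\}.
\end{equation}

We claim that this set is non-empty for $m\gg0$. On $Y^{(m)}\times(\A^r\setminus\{0\})$ consider the functions
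\[ g_m=\sum_iy_if_i\qquad\text{and}\qquad g_0=\sum_iy_i\,(f_i|_{t=0}), \]
the second of which is independent of $u$. Their difference is divisible by $u^m$. As $\Sigma\neq\emptyset$, we have $e(\cZ_0)<c$. By (E2), there is a singular point $p$ of $g_0$, with $u(p)=0$, at which $\ta_p(g_0)=r+e(\cZ_0)$. Then (E2) and (E5) give
\[ \ta(\cZ^{(m)})\leq\ta_p(g_m)\leq r+e(\cZ_0)+\frac{N+1+r}{m}. \]
The right side is less than $r+c$ for $m\gg0$, which proves the claim.

Fix such an $m$, and let $W$ be a component of the set in \eqref{eq-vertical}. By Theorem \ref{thm-main}, the conormal variety of $W$ is a component of the characteristic variety of the mixed Hodge module $M=\Q^H_{\cZ^{(m)}}[N+1-r]$. It lies over $\{u=0\}$, so $\phi_uM\neq0$ by Lemma \ref{lem-phi}. However, the Milnor fibers of $u$ on $\cZ^{(m)}$ are those of $t$ on $\cZ$, and these are acyclic. So $\phi_uM=0$, a contradiction.

For the last assertion, take $c=k$, respectively $c=k+\epsilon$ with $\epsilon>0$ small. Here we use that the function in (E3) takes finitely many values.
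\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-restriction}]
Suppose first that $H=\{t=0\}$ is a hypersurface. We shrink $X$ so that $t$ is smooth, the graph of $dt$ is disjoint from $\MS(\Q_Z)$, and $e(Z)=e_x(Z)$. Call this last number $c$; it is non-negative. The function $t$ is not constant on any component of $Z$, since the conormal varieties of the components lie in $\MS(\Q_Z)$. As $Z$ is Cohen-Macaulay, the map $t\colon Z\to\A^1$ is flat. It has no vanishing cycles by \cite[Prop.~8.6.3]{KS}.

By (E3), the set of $y$ with $e_y(Z_{t(y)})<c$ does not meet the general fiber. So it is empty by Theorem \ref{thm-family}. This gives $e_x(Z\cap H)\geq c$, and the opposite inequality is in (E3).

In general, choose locally a smooth hypersurface $H_1$ containing $H$. It is non-characteristic for $\Q_Z$ at $x$, and $H\subseteq H_1$ is non-characteristic for $\Q_{Z\cap H_1}$ at $x$ by \cite[Prop.~5.4.13]{KS}. We conclude by induction on the codimension of $H$.
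\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-numerical}]
Any two points of $T$ are joined by a chain of irreducible curves. After normalizing these, we may assume that $T$ is a smooth connected curve.

(1) We show that there are no vanishing cycles. Let $t$ be a coordinate at $0\in T$. Since $\cZ$ is an LCI, the complex $\mathcal P=\phi_t\Q_{\cZ}[d]$ is perverse. Suppose that it is non-zero, and let $j$ be the dimension of its support. A general linear subspace $L$ of codimension $j$ meets this support in a finite non-empty set. At each point of this set, the stalk of $\mathcal P$ is non-zero and concentrated in degree $-j$. Vanishing cycles commute with restriction to $L\times T$, because $L$ is transverse to the strata in $\cZ_0$ of a Whitney stratification of the pair $(\cZ,\cZ_0)$; see \cite[Sect.~4.3]{Sch}. By properness, for small $t\neq0$,
\[ \chi(\cZ_t\cap L)-\chi(\cZ_0\cap L)=(-1)^d\chi(\cZ_0\cap L,\mathcal P)\neq0. \]
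As $L$ is also general for all but finitely many fibers, this contradicts the hypothesis.

Now Theorem \ref{thm-family} and properness show that, for each $c\geq0$, the inequality $e(\cZ_t)<c$ holds either for all $t$ or for none. One fiber has $e\geq0$, so all do, and then $e(\cZ_t)$ is constant.

(2) Fix $0\in T$ and a small ball $B$ around $\sigma(0)$. For $t$ near $0$, the space $\cZ_t\cap B$ has the homotopy type of a bouquet of $d$-spheres. Their number is
\[ \mu(\cZ_0,\sigma(0))-\sum_{y\in\cZ_t\cap B}\mu(\cZ_t,y), \]
and singular points have positive Milnor number; see \cite[Ch.~5 and 7]{Loo}. So $\cZ_t\cap B$ is acyclic and smooth away from $\sigma(t)$. After replacing $\cZ$ by an open neighborhood of $\sigma(T)$, the family is smooth away from the section and has no vanishing cycles. By Theorem \ref{thm-family}, each of the sets considered there is empty or equal to $\sigma(T)$. We conclude as in (1).
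\end{proof}

\section{Examples}\label{sect-examples}

The first example is Teissier's degeneration of a plane branch to its monomial curve \cite{Tei}.

\begin{eg}\label{eg-curve}
Let $\cZ\subseteq\A^3\times\A^1_t$ be defined by
\[ y^2-x^3-tz=0,\qquad z^2-x^5y=0. \]
Let $b(\epsilon)=1+\epsilon/4+\cdots$ be the convergent solution of $b^4-1=\epsilon b$. Near the $t$-axis, the map
\[ (\tau,t)\longmapsto\big(\tau^4,\ \tau^6b(t\tau)^2,\ \tau^{13}b(t\tau),\ t\big) \]
is injective with image in $\cZ$. Its image is all of $\cZ$ there, because both have degree $4$ over the $(x,t)$-plane. So the family is topologically trivial near the axis. As $\tau\to0$, the tangent planes tend to the $(x,t)$-plane and the secants in the fibers tend to the $x$-axis. Thus Whitney's conditions hold along the axis. Every fiber is a branch with semigroup $\langle4,6,13\rangle$ and Milnor number $16$.

For $t\neq0$, the fiber is the plane branch $(y^2-x^3)^2=t^2x^5y$. Its log canonical threshold in the plane is $\frac14+\frac16=\frac5{12}$, so its minimal exponent in $\A^3$ is $\frac{17}{12}$. For $t=0$, give $x,y,z$ the weights $2,3,3$. Both equations have order $6$, so the threshold is at most $\frac86$. It is at least the threshold $\frac56+\frac12$ of the initial ideal $(y^2-x^3,z^2)$. Therefore
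\[ \ta_0(\cZ_0)=\frac43<\frac{17}{12}=\ta_0(\cZ_t)\qquad(t\neq0). \]
Both numbers exceed $r-1=1$. By \cite[Thm.~1.1]{Dir}, the smallest spectral numbers are $\frac13$ and $\frac5{12}$. Hence Whitney's conditions alone do not make the spectrum constant.

Now substitute $t=u^7$ and give $u$ the weight $\frac37$. The total space has minimal exponent at most $\frac{59}{42}<\frac{17}{12}$ at the origin, and exactly $\frac{17}{12}$ at a general point of the $u$-axis. This axis is a Whitney stratum. So the conclusions of Theorems \ref{thm-main} and \ref{thm-Whitney} fail outside the Du Bois range.
\end{eg}

The second example is modeled on Henry's family of complete intersection curves with constant Milnor number; see \cite{BG}.

\begin{eg}\label{eg-spectrum}
Let $m\geq5$ be odd. Let $q$ be a non-degenerate quadratic form and $h$ a general quartic form in $x_1,\dots,x_m$. Define $\cZ_t\subseteq\A^{m+1}$ by
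\[ q+tz=0,\qquad z^2+h=0. \]
For $t$ near $0$ these are weighted homogeneous ICIS with the same weights $(1,\dots,1,2)$ and degrees $(2,4)$. So they have the same Milnor number \cite{GH}. For $t\neq0$, the fiber is the cone over the smooth quartic $q^2+t^2h=0$. By Corollary \ref{cor-numerical}(2), all these fibers have $e=\frac m4-1>0$. In particular they have rational singularities, and they are $k$-rational once $m>4k+4$.

Modulo $\Z$, the spectrum of \cite{DMS} records the eigenvalues of the monodromy $\mathsf T$ of the Milnor fiber along a general line in $\A^2$. This is the monodromy of the function $z^2+h$ on the hypersurface
\[ Y_t=\{q+tz=a(z^2+h)\},\qquad a\text{ general}. \]
We compute the Lefschetz number of $\mathsf T^2$ by A'Campo's formula \cite{AC}. For $t\neq0$, the germ $Y_t$ is smooth and the function has multiplicity $4$, so this number is $0$.

The germ $Y_0$ is an ordinary double point. On its blow-up, the function has order $2$ along the exceptional quadric $\{q=az^2\}$. The strict transform of its zero locus meets this quadric in $\{z=0\}$. The complement is an affine quadric homotopy equivalent to $S^{m-1}$, with Euler characteristic $2$. All further exceptional divisors of an embedded resolution have multiplicity greater than $2$. So the Lefschetz number is $4$. Hence the monodromy eigenvalues, and with them the spectrum, change at $t=0$.
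\end{eg}

\end{document}
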